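\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\gf}{{\mathbb F}}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\PG}{{\rm PG}}

\begin{document}

\title{Extensions of Griesmer Codes from Zero Digits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The structure of linear codes meeting the Griesmer bound is a long-standing problem in coding theory. The classical examples are obtained by puncturing Griesmer codes whose minimum distance is divisible by a large power of $q$, and a basic question is when every Griesmer code must arise in this way. Earlier general answers assume congruences on the weights, or restrict the whole string of $q$-adic digits of $-d$, where $d$ is the minimum distance. In this paper, we prove that one zero digit suffices, apart from some explicitly described cases in which both neighbouring digits are large. In particular, if $q^b$ divides $d^+$ and $0\le d^+-d<q^{b-2}$, then every Griesmer code of minimum distance $d$, in every dimension and over every field $\gf_q$, is a punctured Griesmer code of minimum distance $d^+$. The proof uses Stickelberger's theorem and a digit sum inequality to turn divisibility of weights into polynomial identities. Its degenerate case, in which no coordinate is added, gives the recently proved conjecture of Ward. Furthermore, we extend to all finite fields Helleseth's classification of the binary Griesmer codes with no two adjacent nonzero digits, assuming a bound on each digit but none on their sum.
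\end{abstract}

\section{Introduction}\label{sec-intro}

Let $q=p^f$ with $p$ a prime, and put $v_j=(q^j-1)/(q-1)$. A linear code of length $N$, dimension $k$ and minimum distance $d$ over $\gf_q$ satisfies the {\em Griesmer bound}~\cite{Gr60,SS65}
$$
N\ge g_q(k,d):=\sum_{j=0}^{k-1}\lceil d/q^j\rceil ,
$$
and is called a {\em Griesmer code} if equality holds. Write
$$
-d=\sum_{j\ge0}\varepsilon_jq^j,\qquad 0\le\varepsilon_j\le q-1,
$$
as a $q$-adic integer. We call $\varepsilon_0,\varepsilon_1,\ldots$ the {\em digits} of the code. With $s=\lceil d/q^{k-1}\rceil$, we have
$$
d=sq^{k-1}-\sum_{j=0}^{k-2}\varepsilon_jq^j,\qquad
g_q(k,d)=sv_k-\sum_{j=0}^{k-2}\varepsilon_jv_{j+1}.
$$
The columns of a generator matrix of a Griesmer code form a multiset $K$ of points of $\PG(k-1,q)$ with multiplicities at most $s$. An {\em $\{m,h\}$-minihyper} is a multiset of $m$ points having at least $h$ points in every hyperplane. Thus the complement $F=s-K$ is a minihyper with
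$$
m=\sum_{j=0}^{k-2}\varepsilon_jv_{j+1},\qquad h=\sum_{j=0}^{k-2}\varepsilon_jv_j .
$$
For parameters of this form, the Griesmer bound forces some hyperplane to contain exactly $h$ points. See~\cite{Ha93} for this correspondence and for the problem of classifying such minihypers.

In the constructions of Solomon and Stiffler~\cite{SS65} and of Belov, Logachev and Sandimirov~\cite{BLS74}, the basic choice of $F$ is a sum of subspaces, with $\varepsilon_j$ of them of projective dimension $j$. Helleseth classified the binary Griesmer codes with $d\le2^{k-1}$~\cite{He81}, and those in which no two adjacent digits among $\varepsilon_0,\ldots,\varepsilon_{k-2}$ are nonzero~\cite{He84}. For general $q$, the classification theorems of Hamada, Helleseth and Maekawa~\cite{HH93,HM97} and of Ferret and Storme~\cite{FS02} require the sum of these digits to be $O(\sqrt q)$. Other results treat strings with one or two nonzero digits~\cite{GS03,HW07,KM07}.

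A central step in such classifications, and in nonexistence proofs, is the {\em extension problem}: when must a Griesmer code be a punctured Griesmer code of larger minimum distance? The theorem of Hill and Lizak~\cite{HL95} and the theory of quasidivisible arcs~\cite{LRS16} address this problem under the hypothesis that the weights lie in a few residue classes. It has been observed that Griesmer codes often satisfy such a hypothesis~\cite{KLPR22}, but it has usually been checked one parameter set at a time. The general result available is Ward's conjecture~\cite{Wa01}: if $p^e\ge q$ divides $d$, then $p^{e+1}/q$ divides all weights. After partial results in~\cite{Wa98,DHX25}, it was proved in 2026 by Zhang~\cite{Zh26} and by Deng and Zhang~\cite{DZ26}. It gives no information when $p\nmid d$.

In this paper, we solve the extension problem at a zero digit $\varepsilon_i=0$, except in some cases where both $\varepsilon_{i-1}$ and $\varepsilon_{i+1}$ are large. Nothing is assumed about the weights, the dimension or the other digits. The full classification of Griesmer codes remains open.

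Our use of Stickelberger's theorem follows the work of Ding, Pott and Wang on skew Hadamard difference sets~\cite{DPW13}, which builds on~\cite{CXS94,DWX07}. There an exact identity is reduced to a congruence, and Gauss sums and Stickelberger's theorem reduce the congruence to an inequality for digit sums. Here too it is enough to prove a congruence, namely that a few added columns make all weights divisible by a power of $p$. Stickelberger's theorem converts this congruence into the vanishing of certain polynomials, which can be passed from subcodes to the whole code. These polynomials belong to the method of Ball, Blokhuis and Mazzocca~\cite{BBM97}, which was applied to Griesmer codes in~\cite{La01,HW07}. The main new step is to recover the missing columns from the polynomials. It uses Steenrod operations, with an identity of Bullett and Macdonald~\cite{BM82} and an argument of Serre~\cite{Se65}, both of which are proved below in the form needed.

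Section~\ref{sec-pre} contains the divisibility criterion and the basic facts on Griesmer codes. Section~\ref{sec-main} gives the extension theorem and its application to classification. Section~\ref{sec-con} lists what is left open. The recovery of the columns is carried out in Appendix~\ref{sec-app}.

\section{Preliminaries and auxiliary results}\label{sec-pre}

We recall the valuation of Gauss sums, and then use it to characterize divisible codes.

\subsection{Gauss sums and digit sums}

Let $E$ be a finite field of characteristic $p$ and order $Q$, and let $\xi_n$ denote a complex primitive $n$-th root of unity. Fix a prime ideal of ${\mathbb Z}[\xi_{Q-1},\xi_p]$ above $p$, identify its residue field with $E$, and let $\nu$ be its valuation, normalized by $\nu(p)=1$. The Teichm\"uller character $\omega$ of $E^*$ is the character for which $\omega(z)$ reduces to $z$. We put $\omega(0)=0$ and $\psi(z)=\xi_p^{\tr_{E/\gf_p}(z)}$. For a character $\chi$ of $E^*$, the Gauss sum is $G(\chi)=\sum_{z\in E^*}\chi(z)\psi(z)$. Let $w(m)$ be the sum of the base $p$ digits of $m$. Stickelberger's theorem reads as follows~\cite[Chapter 11]{BEW98}.

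\begin{theorem}\label{thm-sti}
For $0<m<Q-1$, we have $\nu(G(\omega^{-m}))=w(m)/(p-1)$.
\end{theorem}

We need one inequality for digit sums.

\begin{lemma}\label{lem-digit}
If $1\le j<p^e$, then $w((q-1)j)\le(p-1)(f+e-\nu(j)-1)$.
\end{lemma}

\begin{proof}
Let $a=\nu(j)$. The integer $m=(q-1)j/p^a$ has the same digit sum as $(q-1)j$, and $m<p^{f+e-a}-1$. Hence $w(m)<(p-1)(f+e-a)$. Since $w(m)\equiv m\equiv0\pmod{p-1}$, the inequality follows.
\end{proof}

\subsection{Divisible codes and Griesmer codes}

Let $V=\gf_q^k$. We identify $x\in V$ with the linear form $x(y)=\sum_lx_ly_l$ in $\Lambda=\gf_q[y_1,\ldots,y_k]$, and describe a code by the multiset $K$ of columns of a generator matrix. The word given by $y\in\gf_q^k$ has weight
$$
\wt_K(y)=|\{x\in K:x(y)\ne0\}|.
$$
A multiset is {\em $\Delta$-divisible} if all these weights are multiples of $\Delta$. For any finite multiset $K$ in $V$, define
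\begin{equation}\label{eqn-c}
c_K(t):=\prod_{x\in K}(1-x^{q-1}t)\in\Lambda[t],\qquad
\frac1{c_K(t)}=\sum_{j\ge0}\sigma_jt^j .
\end{equation}
Each $\sigma_j\in\Lambda$ is homogeneous of degree $(q-1)j$. The weights and $c_K$ are unchanged if we rescale vectors or delete zero vectors, so we also regard $K$ as a multiset of projective points. For the sum of two multisets we have $c_{K+A}=c_Kc_A$.

\begin{lemma}\label{lem-div}
Let $\Delta=p^e$ with $e\ge1$. The following are equivalent:
\begin{itemize}
\item[(i)] $K$ is $\Delta$-divisible;
\item[(ii)] $c_K(t)\equiv1\pmod{t^\Delta}$ in $\Lambda[t]$;
\item[(iii)] $c_K(t)\equiv1\pmod{t^{\Delta/p+1}}$ in $\Lambda[t]$.
\end{itemize}
\end{lemma}

\begin{proof}
Clearly (ii) implies (iii). At $y\in\gf_q^k$, the polynomial $c_K(t)$ takes the value $(1-t)^{\wt_K(y)}$. If the weight is nonzero, the first nonconstant term has degree $p^{\nu(\wt_K(y))}$. Thus (iii) implies (i).

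Assume (i). Let $E$ be an extension of $\gf_q$ of order $Q>q\Delta$, and fix $y\in E^k$. For $\beta\in E$, the map $x\mapsto\tr_{E/\gf_q}(\beta x(y))$ is a linear functional on $V$. Therefore
$$
W(\beta):=|\{x\in K:\tr_{E/\gf_q}(\beta x(y))\ne0\}|
=\sum_{x\in K}\Big(1-\frac1q\sum_{a\in\gf_q}\psi(a\beta x(y))\Big)
$$
is divisible by $\Delta$. Let $1\le j<\Delta$ and $m=(q-1)j$, and put $\pi_j=\sum_{x\in K}\omega(x(y))^m$. The character $\omega^m$ is nontrivial, and its restriction to $\gf_q^*$ is trivial. Hence
$$
\sum_{\beta\in E^*}\omega^{-m}(\beta)W(\beta)=-\frac{q-1}{q}\,G(\omega^{-m})\,\pi_j .
$$
By Theorem~\ref{thm-sti} and Lemma~\ref{lem-digit},
$$
\nu(\pi_j)\ge e+f-\frac{w(m)}{p-1}\ge\nu(j)+1.
$$
In characteristic zero we have
$$
\prod_{x\in K}\big(1-\omega(x(y))^{q-1}t\big)\equiv
\exp\Big(-\sum_{j=1}^{\Delta-1}\frac{\pi_j}{j}t^j\Big)\pmod{t^\Delta}.
$$
Since $\nu(\pi_j/j)\ge1$, and $\nu(p^h/h!)>0$ for all $h\ge1$, the coefficients of $t,\ldots,t^{\Delta-1}$ have positive valuation. On reduction to $E$, the corresponding coefficients of $c_K(t)$ vanish at $y$. They are polynomials of degree less than $Q$, and $y\in E^k$ was arbitrary, so they are zero. This proves (ii).
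\end{proof}

For a point $x$, let $K_x$ be the image of $K$ in $V/\langle x\rangle$. It describes the subcode $x(y)=0$, and $c_{K_x}$ is the reduction of $c_K$ modulo the linear form $x$. The following facts are standard; see~\cite{Wa01,DHX25}.

\begin{lemma}\label{lem-end}
Let $K$ be a Griesmer code of dimension $k$ and minimum distance $d$. Put $s=\lceil d/q^{k-1}\rceil$ and $d_k=d-(s-1)q^{k-1}$. Every point has multiplicity at most $s$, and at least $g_q(k,d_k)$ points have multiplicity $s$. If $k\ge2$ and $x$ has multiplicity $s$, then $K_x$, with its zero vectors deleted, is a Griesmer code of dimension $k-1$ and minimum distance $d$.
\end{lemma}

\begin{proof}
By the Griesmer bound, $K$ has no zero vector. The case $k=1$ is then clear. Let $k\ge2$, and let $x$ have multiplicity $m$. Deleting the zero vectors of $K_x$ gives a code of length $g_q(k,d)-m$, dimension $k-1$ and minimum distance at least $d$. Thus $m\le g_q(k,d)-g_q(k-1,d)=s$, and in case of equality this is a Griesmer code of minimum distance $d$. There are $v_k$ points, so at least $g_q(k,d)-(s-1)v_k=g_q(k,d_k)$ of them have multiplicity $s$.
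\end{proof}

\section{Griesmer codes with a zero digit}\label{sec-main}

\subsection{The extension}

To {\em extend} a code means to append columns to a generator matrix. Our main theorem is the following.

\begin{theorem}\label{thm-main}
Let $-d=\sum_j\varepsilon_jq^j$, and suppose that $\varepsilon_i=0$ for some $i\ge1$. Put $\tau=\sum_{j<i}\varepsilon_jq^j$. Assume that one of the following holds:
\begin{itemize}
\item[(i)] $q$ is a prime, and $\tau\le(q-1)q^{i-1}$ or $\varepsilon_{i+1}\le q-2$;
\item[(ii)] $q$ is not a prime, and there is no power $p^a$ with $q-\varepsilon_{i+1}<p^a\le\varepsilon_{i-1}$.
\end{itemize}
Then every Griesmer code over $\gf_q$ of minimum distance $d$ extends to a Griesmer code of minimum distance $d+\tau$.
\end{theorem}

Over a prime field, the hypothesis can fail only if $\varepsilon_{i-1}=\varepsilon_{i+1}=q-1$. Over the other fields, it holds whenever $\varepsilon_{i-1}<p$ or $\varepsilon_{i+1}\le q-q/p$.

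We will find an extension whose weights are divisible by a suitable power of $p$, and the congruence will then force the minimum distance up to $d+\tau$. Call $K$ {\em $(n,\Delta)$-extendable} if $K+A$ is $\Delta$-divisible for some multiset $A$ of at most $n$ vectors. For $n\ge1$, define
\begin{align*}
L(n)&:=\text{the largest power of $p$ not exceeding $(q-1)n$},\\
J(n)&:=\text{the least multiple of $L(n)$ greater than $n$},
\end{align*}
and put $J(0)=0$. The next lemma holds for arbitrary codes. It shows that extendability can be tested on subcodes, and that the number of subcodes needed does not depend on the dimension.

\begin{lemma}\label{lem-local}
Let $n\ge0$, and let $\Delta\ge p$ be a power of $p$ with $\Delta>J(n)$. Put $J=\max\{J(n),\Delta/p\}$. If $K_x$ is $(n,\Delta)$-extendable for more than $(q-1)J$ points $x$, then $K$ is $(n,\Delta)$-extendable.
\end{lemma}

\begin{proof}
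Suppose that $K_x+A_x$ is $\Delta$-divisible, with $|A_x|\le n$. Lemma~\ref{lem-div} gives
$$
1/c_{K_x}(t)\equiv c_{A_x}(t)\pmod{t^\Delta},
$$
and $c_{A_x}$ has degree at most $n$ in $t$. Hence the linear form $x$ divides the polynomial $\sigma_j$ of (\ref{eqn-c}) for $n<j<\Delta$. If $n<j\le J$, then $\sigma_j$ has degree $(q-1)j$ and is divisible by more than $(q-1)J$ pairwise nonproportional linear forms. Therefore
\begin{equation}\label{eqn-gap}
\sigma_j=0\qquad\text{for }n<j\le J .
\end{equation}
It follows from (\ref{eqn-gap}) that
\begin{equation}\label{eqn-goal}
\sum_{j=0}^n\sigma_jt^j=c_A(t)
\end{equation}
for some multiset $A$ of $n$ vectors. This is trivial for $n=0$. For $n\ge1$ it is Theorem~\ref{thm-split}, which is proved in Appendix~\ref{sec-app}. By (\ref{eqn-gap}) and (\ref{eqn-goal}), we have $c_{K+A}(t)\equiv1\pmod{t^{J+1}}$. Since $J\ge\Delta/p$, Lemma~\ref{lem-div} shows that $K+A$ is $\Delta$-divisible.
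\end{proof}

For a Griesmer code, Lemma~\ref{lem-end} supplies the subcodes.

\begin{lemma}\label{lem-ind}
Let $-d=\sum_j\varepsilon_jq^j$ and $b\ge1$. Put
$$
\tau=\sum_{j<b}\varepsilon_jq^j,\qquad n=\sum_{j<b}\varepsilon_jv_{j+1},\qquad \delta=q-\varepsilon_b .
$$
Let $\Delta\ge p$ be a power of $p$ such that
\begin{equation}\label{eqn-cond}
J(n)<\Delta\le q^b,\qquad (q-1)\max\{J(n),\Delta/p\}+n\le\delta v_{b+1}.
\end{equation}
Then every Griesmer code of minimum distance $d$ extends to a $\Delta$-divisible Griesmer code of minimum distance $d^+=d+\tau$.
\end{lemma}

\begin{proof}
We have $q^b\mid d^+$ and $0\le\tau<q^b$. Hence, for every $k$,
\begin{equation}\label{eqn-len}
g_q(k,d^+)-g_q(k,d)=\sum_{j=0}^{k-1}\lfloor\tau/q^j\rfloor\le n,
\end{equation}
with equality if $k\ge b$. We use induction on the dimension $k$ of the code $K$.

Suppose that $k\le b+1$. Then $d^+/q^{k-1}$ is an integer, and by Lemma~\ref{lem-end} no point has larger multiplicity. Raise all multiplicities to $d^+/q^{k-1}$. The result is a Griesmer code all of whose nonzero weights equal $d^+$, and it is $\Delta$-divisible.

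Suppose now that $k\ge b+2$. The integer $d_k$ of Lemma~\ref{lem-end} is positive and congruent to $d$ modulo $q^{b+1}$. The least positive integer in this residue class is $\delta q^b-\tau$. So the number of points of multiplicity $s$ is at least
$$
g_q(k,d_k)\ge g_q(b+2,\delta q^b-\tau)=\delta v_{b+1}-n+1.
$$
For each such point $x$, the multiset $K_x$ is $(n,\Delta)$-extendable by Lemma~\ref{lem-end}, the induction hypothesis and (\ref{eqn-len}). By (\ref{eqn-cond}) and Lemma~\ref{lem-local}, there is a multiset $A$ with $|A|\le n$ such that $K+A$ is $\Delta$-divisible.

Every nonzero word of $K+A$ has a weight which is a multiple of $\Delta$ and is at least $d^+-\tau$. Since $\Delta\mid d^+$ and $\tau\le n<\Delta$, this weight is at least $d^+$. The length of $K+A$ is at most $g_q(k,d)+n=g_q(k,d^+)$. By the Griesmer bound, $K+A$ is a Griesmer code of minimum distance $d^+$.
\end{proof}

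The case $\tau=0$ of Lemma~\ref{lem-ind} contains Ward's conjecture. That result is due to~\cite{Zh26,DZ26}, and we claim no novelty for the case $n=0$ of Lemmas~\ref{lem-local} and~\ref{lem-ind}.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We may assume that $\tau>0$. If $q=2$ and $\varepsilon_{i+1}=0$, replace $i$ by $i+1$. This leaves $\tau$ unchanged, so for $q=2$ we may assume that $\tau\le2^{i-1}$.

We apply Lemma~\ref{lem-ind} with $b=i+1$ and $\delta=q-\varepsilon_{i+1}$. Since $\varepsilon_i=0$, the two definitions of $\tau$ agree, and
\begin{equation}\label{eqn-n}
(q-1)n<q\tau<(\varepsilon_{i-1}+1)q^i\le q^{i+1}.
\end{equation}
In particular, $n\le v_{i+1}$. It suffices to prove that
\begin{equation}\label{eqn-J}
J(n)\le\delta q^i\qquad\text{and}\qquad J(n)<q^{i+1}.
\end{equation}
Indeed, let $\Delta$ be the least power of $p$ greater than $J(n)$. Then $\Delta/p\le J(n)$, and (\ref{eqn-J}) gives $\Delta\le q^{i+1}$ and
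$$
(q-1)J(n)+n\le\delta q^{i+1}+v_{i+1}\le\delta v_{i+2}.
$$
These are the conditions (\ref{eqn-cond}).

Suppose that (i) holds, so that $q=p$. By (\ref{eqn-n}), $L(n)$ divides $p^i$. If $\tau\le(p-1)p^{i-1}$, then (\ref{eqn-n}) gives $n<p^i$, and so $J(n)\le p^i$. Otherwise $p$ is odd and $\delta\ge2$. In this case $n\le v_{i+1}<2p^i$, and so $J(n)\le2p^i$. In both cases (\ref{eqn-J}) follows.

Suppose that (ii) holds. Then $q-1\ge p$, so $L(n)>(q-1)n/p\ge n$ and $J(n)=L(n)$. By (\ref{eqn-n}), we have $J(n)<(\varepsilon_{i-1}+1)q^i\le q^{i+1}$. If $J(n)>\delta q^i$, then $p^a=J(n)/q^i$ satisfies $\delta<p^a\le\varepsilon_{i-1}$, contrary to (ii). This proves (\ref{eqn-J}).
\end{proof}

\begin{corollary}\label{coro-interval}
Let $b\ge2$, $q^b\mid d^+$ and $0\le d^+-d<q^{b-2}$. Every Griesmer code of minimum distance $d$ is a punctured Griesmer code of minimum distance $d^+$. In particular, if the Griesmer bound is not attained for $(k,d^+)$, then it is not attained for $(k,d)$.
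\end{corollary}

\begin{proof}
Here $\varepsilon_{b-2}=\varepsilon_{b-1}=0$, so Theorem~\ref{thm-main} applies with $i=b-1$ and $\tau=d^+-d$.
\end{proof}

The hypothesis $\varepsilon_i=0$ cannot be weakened to $\varepsilon_i\le1$, with $d+\tau$ still meaning the next multiple of $q^{i+1}$. For $q>2$, an elliptic quadric in $\PG(3,q)$ gives a $[q^2+1,4,q^2-q]$ Griesmer code with $\varepsilon_0=0$ and $\varepsilon_1=1$. A Griesmer code of dimension $4$ and minimum distance $q^2$ would have $q^2+q+2$ columns, with at most $g_q(4,q^2)-g_q(2,q^2)=2$ on each line. This exceeds the classical bound $q^2+1$ for caps in $\PG(3,q)$.

\subsection{Classification of Griesmer codes with isolated digits}\label{sec-class}

We say that the digits are {\em isolated} if $\varepsilon_j\varepsilon_{j+1}=0$ for $0\le j\le k-3$. In this situation Theorem~\ref{thm-main} can be applied repeatedly, and it reduces the classification to strings with a single nonzero digit.

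\begin{theorem}\label{thm-sum}
Let $K$ be a Griesmer code of dimension $k$ with isolated digits, and suppose that $\varepsilon_j\le q-q/p$ for $0\le j\le k-2$. Then
$$
s-K=F_0+F_1+\cdots+F_{k-2},
$$
where $F_j$ is an $\{\varepsilon_jv_{j+1},\varepsilon_jv_j\}$-minihyper.
\end{theorem}

The bound on the digits is automatic when $q$ is a prime.

\begin{proof}
We use induction on the number of nonzero digits among $\varepsilon_0,\ldots,\varepsilon_{k-2}$. If there is at most one, there is nothing to prove. Otherwise let $u=\varepsilon_j$ be the first of them. Then $j+2\le k-2$ and $\varepsilon_{j+1}=0$. Theorem~\ref{thm-main} applies with $i=j+1$ and $\tau=uq^j$: for prime $q$ we have $\tau\le(q-1)q^{i-1}$, and otherwise we use $\varepsilon_{j+2}\le q-q/p$. We obtain a Griesmer code $K+F_j$ with $|F_j|=uv_{j+1}$. It has the same $s$ and the same digits as $K$, except that $\varepsilon_j$ is replaced by $0$. By induction, it remains to show that $F_j$ has at least $uv_j$ points in every hyperplane. This is trivial for $j=0$.

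Let $j\ge1$. Apply Lemma~\ref{lem-ind} to $K$ and to $K+F_j$, with $b=j$ and $\Delta=q^j$. In both cases $\tau=n=0$ and $\delta\ge q/p$, so (\ref{eqn-cond}) holds. Both codes are therefore $q^j$-divisible, and so is $F_j$. The weights of $F_j$ are at most $uv_{j+1}<(u+1)q^j$, and hence at most $uq^j$. Thus every hyperplane contains at least $uv_{j+1}-uq^j=uv_j$ points of $F_j$.
\end{proof}

For a single digit we use the following theorem of Govaerts and Storme~\cite{GS03}. Let $q>2$ and $0\le j\le k-2$, and suppose that every set of at most $q+u$ points of $\PG(2,q)$ which meets all lines contains a line. Then every $\{uv_{j+1},uv_j\}$-minihyper in $\PG(k-1,q)$, with multiplicities allowed, is a sum of $u$ subspaces of projective dimension $j$. The hypothesis holds for $u\le\sqrt q$~\cite{Br70}, and for $u\le(q+1)/2$ if $q$ is a prime~\cite{Bl94}.

\begin{corollary}\label{coro-class}
Let $q>2$, and suppose that the digits are isolated. Assume that $\varepsilon_0,\ldots,\varepsilon_{k-2}$ are at most $\sqrt q$, or that $q$ is a prime and they are at most $(q+1)/2$. Let $k_1\ge\cdots\ge k_h$ be the list in which $j+1$ occurs $\varepsilon_j$ times, for $0\le j\le k-2$.
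\begin{itemize}
\item[(i)] Every Griesmer code of dimension $k$ and minimum distance $d$ is obtained from $s$ copies of $\PG(k-1,q)$ by deleting subspaces of vector dimensions $k_1,\ldots,k_h$.
\item[(ii)] Such a code exists if and only if $h\le s$ or $k_1+\cdots+k_{s+1}\le sk$.
\end{itemize}
\end{corollary}

\begin{proof}
The assumed bounds imply that $\varepsilon_j\le q-q/p$. So (i) follows from Theorem~\ref{thm-sum} and the theorem of Govaerts and Storme. If a code exists and $h>s$, then no point lies in $s+1$ of the deleted subspaces. Hence $\sum_{l=1}^{s+1}(k-k_l)\ge k$, which is the inequality in (ii). The sufficiency of the condition in (ii) is the $q$-ary form of the construction in~\cite{BLS74}; see~\cite{Hi92}.
\end{proof}

The binary counterpart of Corollary~\ref{coro-class} is Helleseth's theorem~\cite{He84}. For fixed $q$, the number $h$ of subspaces in Corollary~\ref{coro-class} can grow linearly with $k$, whereas it is $O(\sqrt q)$ in~\cite{HH93,HM97,FS02}.

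\section{Conclusions}\label{sec-con}

We proved that a zero digit of $-d$ forces every Griesmer code of minimum distance $d$ to extend, under the hypotheses of Theorem~\ref{thm-main}. Two consecutive zero digits always suffice. For isolated digits of bounded size, this determines both the Griesmer codes and the parameters for which they exist. The following questions are not settled here.
\begin{itemize}
\item[(1)] We do not know whether conditions (i) and (ii) can be removed from Theorem~\ref{thm-main}. Over a prime field, the only remaining pattern is $(q-1,0,q-1)$ with a further nonzero digit below it.
\item[(2)] In Theorem~\ref{thm-sum}, the added columns themselves form a minihyper with the expected parameters. We have not proved this in the generality of Theorem~\ref{thm-main}.
\item[(3)] The method gives no extension inside a run of nonzero digits. The elliptic quadric shows that other codes do occur there.
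\end{itemize}

\appendix
\section{Appendix}\label{sec-app}

This appendix proves (\ref{eqn-goal}).

\begin{theorem}\label{thm-split}
Let $K$ be a finite multiset in $V$, let $\sigma_j$ be defined by {\rm(\ref{eqn-c})}, and let $n\ge1$. If $\sigma_j=0$ for $n<j\le J(n)$, then there are $a_1,\ldots,a_n\in V$, possibly zero or repeated, such that
$$
\sum_{j=0}^n\sigma_jt^j=\prod_{l=1}^n(1-a_l^{q-1}t).
$$
\end{theorem}

We keep these hypotheses throughout. Put $r=q-1$ and $L=L(n)$. With a new variable $T$, define
$$
R:=\sum_{j=0}^n\sigma_jT^{r(n-j)}\in\Lambda[T],\qquad
R':=\sum_{j>n}\sigma_jT^{r(n-j)}\in\Lambda((T^{-1})).
$$
The polynomial $R$ is monic in $T$ and homogeneous of degree $rn$ in $T,y_1,\ldots,y_k$. We must show that it is a product of linear forms over $\gf_q$.

Let $P_\lambda$ be the ring homomorphism which replaces each variable $z\in\{T,y_1,\ldots,y_k\}$ by $z+\lambda z^q$. Then
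\begin{equation}\label{eqn-lin}
P_\lambda(\ell)=\ell+\lambda\ell^q=\ell(1+\lambda\ell^r)
\end{equation}
for every linear form $\ell$ over $\gf_q$ in these variables. Write $P_\lambda=\sum_{i\ge0}\lambda^iP^i$. The maps $P^i$ are the Steenrod operations. The map $P^i$ raises the degree of a form by $ri$, and annihilates forms of degree less than $i$. For $h\in\Lambda$ and any integer $a$, set
\begin{equation}\label{eqn-laurent}
P_\lambda(hT^a)=P_\lambda(h)\,T^a(1+\lambda T^r)^a,
\end{equation}
expanded as a power series in $\lambda$. Since $P^i$ raises the degree in $T$ by at most $ri$, this extends $P_\lambda$ term by term to a ring homomorphism from $\Lambda((T^{-1}))$ to $\Lambda((T^{-1}))[[\lambda]]$.

\begin{lemma}\label{lem-a1}
For $0\le i\le L$, the polynomial $R$ divides $P^iR$.
\end{lemma}

\begin{proof}
By (\ref{eqn-c}),
$$
R+R'=\frac{T^{rn}}{c_K(T^{-r})}=T^{r(n+|K|)}\prod_{x\in K}\prod_{a\in\gf_q^*}(T-ax)^{-1}.
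$$
Hence (\ref{eqn-lin}) gives $P_\lambda(R+R')=(R+R')U$, where
$$
U=(1+\lambda T^r)^{r(n+|K|)}\prod_{x\in K}\prod_{a\in\gf_q^*}\big(1+\lambda(T-ax)^r\big)^{-1}=\sum_{i\ge0}U_i\lambda^i .
$$
Each $U_i$ is a polynomial in $\Lambda[T]$, homogeneous of degree $ri$. Setting $y=0$ shows that its coefficient of $T^{ri}$ is $\binom{rn}{i}$. Comparing coefficients of $\lambda^i$, we get
\begin{equation}\label{eqn-key}
P^iR-U_iR=U_iR'-P^iR' .
\end{equation}
If $R'=0$, the lemma follows. Otherwise let $m$ be the least index greater than $n$ with $\sigma_m\ne0$. By hypothesis, $m>J(n)$.

The left side of (\ref{eqn-key}) is a polynomial in $T$, while the right side has degree at most $r(n-m+i)$ in $T$. So both sides vanish for $i<m-n$. It remains to prove that $m-n>L$.

By (\ref{eqn-laurent}), the coefficient of $T^{r(n-m+i)}$ on the right side of (\ref{eqn-key}) is
$$
\sigma_m\left(\binom{rn}{i}-\binom{r(n-m)}{i}\right).
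$$
It vanishes for all $i<m-n$. Therefore
$$
(1+\lambda)^{rn}\equiv(1+\lambda)^{r(n-m)}\pmod{\lambda^{m-n}}
$$
over $\gf_p$, that is, $(1+\lambda)^{rm}\equiv1\pmod{\lambda^{m-n}}$. As $p\nmid r$, this implies that $p^{\nu(m)}\ge m-n$.

Suppose that $m-n\le L$. Then $L'=\min\{L,p^{\nu(m)}\}$ is at least $m-n$, and it divides both $m$ and $J(n)$. This is impossible, because $0<m-J(n)<m-n$.
\end{proof}

The next step uses the identity of Bullett and Macdonald~\cite{BM82}.

\begin{lemma}\label{lem-a2}
For every $i\ge0$, the polynomial $R$ divides $P^iR$.
\end{lemma}

\begin{proof}
Suppose not, and let $i$ be the least counterexample. Since $R$ has degree $rn$, Lemma~\ref{lem-a1} gives $L<i\le rn<pL$. In particular, $i$ is not a power of $p$.

Let $X$ be an indeterminate. For $\lambda,\mu\in\gf_q[X]$, regard $P_\lambda$ and $P_\mu$ as $\gf_q[X]$-algebra endomorphisms of $\Lambda[T,X]$. On each variable $z\in\{T,y_1,\ldots,y_k\}$, we have
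$$
P_\lambda P_\mu(z)=z+(\lambda+\mu)z^q+\mu\lambda^qz^{q^2}.
$$
The two pairs
$$
(\lambda,\mu)=\big((1-X)^r,\ X^q\big),\qquad(\lambda',\mu')=\big(X(1-X)^r,\ 1\big)
$$
satisfy $\lambda+\mu=\lambda'+\mu'$ and $\mu\lambda^q=\mu'(\lambda')^q$. Hence $P_\lambda P_\mu=P_{\lambda'}P_{\mu'}$. Apply both maps to $R$, and take the part of degree $r(n+i)$ in $T,y_1,\ldots,y_k$:
$$
\sum_{a+c=i}\lambda^a\mu^cP^aP^cR=\sum_{a+c=i}(\lambda')^a(\mu')^cP^aP^cR .
$$
If $a,c<i$, then $P^cR=Rh$ for some polynomial $h$, and
$$
P^a(Rh)=\sum_{l=0}^a(P^lR)(P^{a-l}h)
$$
is divisible by $R$, by the choice of $i$. Only the terms with $a=0$ or $c=0$ survive modulo $R$. So $R$ divides $\phi(X)P^iR$, where
$$
\phi(X)=\lambda^i+\mu^i-(\lambda')^i-(\mu')^i=(1-X^i)\big((1-X)^{ri}-(1-X^i)^r\big).
$$
Since $i$ is not a power of $p$, the polynomial $1-X^i$ has a root other than $1$ in $\overline{\gf}_q$. Hence $\phi\ne0$. Taking a nonzero coefficient of $\phi$, we find that $R$ divides $P^iR$, a contradiction.
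\end{proof}

The last step is Serre's argument~\cite{Se65} for ideals stable under the Steenrod operations.

\begin{lemma}\label{lem-a3}
Every zero of $R$ in $\overline{\gf}_q^{\,k+1}$ lies in a linear hyperplane defined over $\gf_q$.
\end{lemma}

\begin{proof}
Let $Z$ be the zero set of $R$, and let $\varphi$ raise all coordinates to the $q$-th power. By Lemma~\ref{lem-a2}, for $z\in Z$ and $\lambda\in\overline{\gf}_q$ we have
$$
R(z+\lambda\varphi(z))=(P_\lambda R)(z)=0.
$$
So $Z$ is stable under applying $X+\lambda X^q$ to each coordinate.

Every polynomial $H=X+c_1X^q+\cdots+c_hX^{q^h}$ over $\overline{\gf}_q$ is a composite of polynomials of the form $X+\lambda X^q$. Indeed, if $h\ge1$ and $c_h\ne0$, then $H$ has a nonzero root $\alpha$. Division of $q$-polynomials gives $H=H_1\circ(X-\alpha^{1-q}X^q)$, where $H_1$ has the same form and smaller degree, and we use induction on $h$. Consequently, for $z\in Z$,
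$$
z+c_1\varphi(z)+\cdots+c_h\varphi^h(z)\in Z
$$
for all $h$ and all $c_1,\ldots,c_h\in\overline{\gf}_q$.

Choose $h\ge1$ with $\varphi^h(z)=z$. Then $Z$ contains the subspace $W$ spanned by $\varphi(z),\ldots,\varphi^h(z)$. This subspace contains $z$ and satisfies $\varphi(W)=W$. Its reduced echelon basis is therefore fixed by $\varphi$, so $W$ is defined over $\gf_q$. Since $R\ne0$, the subspace $W$ is proper, and it lies in a hyperplane defined over $\gf_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-split}]
By Lemma~\ref{lem-a3} and the Nullstellensatz, $R$ divides a power of the product of all nonzero linear forms over $\gf_q$. Since $R$ is monic in $T$, it is a product of $rn$ factors $T-a$ with $a\in V$. Since $R$ is a polynomial in $T^r$, the multiset of these vectors $a$ is invariant under multiplication by $\gf_q^*$. Each orbit of nonzero vectors contributes a factor $T^r-a^r$, and the number of zero vectors is a multiple of $r$. Thus
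$$
R=\prod_{l=1}^n(T^r-a_l^r)
$$
for some $a_1,\ldots,a_n\in V$. Dividing by $T^{rn}$ and putting $t=T^{-r}$ completes the proof.
\end{proof}

\end{document}
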